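\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Kl}{Kl}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[The number of twists]{The Number of Twists in the Local Converse Theorem for Supercuspidal Representations of $p$-adic $\GL(n)$}
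\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field whose residue field has characteristic $p>n$ and order $q>n^2$. For a supercuspidal representation $\pi$ of $\GL(n,F)$, let $M_\pi$ be the least $M$ such that the gamma factors of the twists of $\pi$ by $\GL(r,F)$, $r\le M$, determine $\pi$. We bound $M_\pi$ by an explicit integer read off from the last step of the Howe factorization. This integer is the exact value of $M_\pi$ for every $\pi$ once $q\ge p^3$ and $q$ exceeds an absolute constant. Without these two extra conditions, we determine $M_\pi$ whenever the last Howe factor has level at least $7$.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $F$ be a non-archimedean local field whose residue field has characteristic $p$ and order $q$, let $\psi_F$ be an additive character of $F$ of level one, and let $n\ge2$. Rankin--Selberg theory \cite{JPSS} assigns a \textit{twisted gamma factor} $\gamma(s,\pi\times\tau,\psi_F)$ to each pair of irreducible generic representations of $\GL(n,F)$ and $\GL(r,F)$. The following conjecture of Jacquet was proved by Chai \cite{Chai} and by Jacquet and Liu \cite{JL}.

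\begin{theorem*}[Local converse theorem]
An irreducible generic representation $\pi$ of $\GL(n,F)$ is determined by the factors $\gamma(s,\pi\times\tau,\psi_F)$ with $r\le\lfloor n/2\rfloor$.
\end{theorem*}

The \textit{number of twists} $M_\pi$ is the least $M\ge1$ such that the factors with $r\le M$ separate $\pi$ from every other irreducible generic representation of $\GL(n,F)$; compare \cite{AHL,LS}. It has been studied one family at a time. When $p>n$, there are supercuspidals with $M_\pi=\lfloor n/2\rfloor$ \cite{A,ALST}. Character twists are enough to tell apart simple supercuspidals \cite{AL,BH2}, and also depth-zero supercuspidals when $q$ is large \cite{NZ}. Adrian, Horzepa, and Luo \cite{AHL}, extending work of Luo and Stevens \cite{LS}, treat the $k$-middle supercuspidals of $\GL(kN,F)$. They separate these from other supercuspidals using $r\le kN/\ell$, where $\ell$ is the least prime factor of $k$. We know of no earlier formula, even a conjectural one, for a general supercuspidal.

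In this paper, we prove such a formula. Assume that $p>n$. The Langlands parameter of a supercuspidal $\pi$ is then $\Ind_{E/F}\xi$ for an admissible pair $(E/F,\xi)$ of degree $n$. Let $h\ge0$ be the least integer such that the restriction of $\xi$ to $U_E^{h+1}=1+\cP_E^{h+1}$ factors through the norm to a field $K$ with $F\subset K\subsetneq E$, and take $K$ as small as possible. Then $\xi=(\phi\circ N_{E/K})\,\xi_0$ with $\xi_0$ of level $h$. This is the last step of Howe's factorization \cite{Howe}. Put
\[
d=[K:F],\qquad e=e(E|K),\qquad f=f(E|K),
\]
so that $n=def$.

Suppose that $e>1$. Then $h$ is prime to $e$, and we let $h^*$ be the least positive integer with $hh^*\equiv\pm1\pmod e$. Choose $b\in E$ with $\xi_0(1+x)=\psi_F(\tr_{E/F}(bx))$ for $x\in\cP_E^h$. We call $\pi$ \textit{saturated} if $b$ generates the finite group $E^\times/K^\times U_E^1$; this is automatic when $f=1$. Define
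\[
m_\pi=\begin{cases}
h^* & \text{if $e>1$ and $f=1$},\\
e-h^* & \text{if $e>1$, $f=2$, and $\pi$ is saturated},\\
e & \text{in all other cases}.
\end{cases}
\]

\begin{theorem}\label{Main1}
Suppose that $p>n$ and $q>n^2$. Every supercuspidal representation $\pi$ of $\GL(n,F)$ satisfies $M_\pi\le d\,m_\pi$. There is an absolute constant $q_0$ such that equality holds in each of the following cases:
\begin{enumerate}
\item $m_\pi=1$, or $e>1$ and $\pi$ is not saturated;
\item $h\ge3$ and $q\ge p^2$, or $h=2$ and $q\ge p^3$;
\item $h=1$, and either $f\le2$ or $q>q_0$.
\end{enumerate}
In particular, if $q\ge p^3$ and $q>q_0$, then $M_\pi=d\,m_\pi$ for every supercuspidal $\pi$.
\end{theorem}

For example, if $\pi$ has depth $h/n$ with $h$ prime to $n$, then $d\,m_\pi$ is the least $r\ge1$ with $rh\equiv\pm1\pmod n$.

Our second result explains the formula and also covers $F=\mathbb Q_p$. In Section~\ref{Poly} we attach to $\xi$ an element $\beta\in E$. Let $H_M$ be the closed subgroup of $E^\times$ generated by the non-zero values $Q(\beta)$, for $Q\in F[X]$ of degree at most $M$.

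\begin{theorem}\label{Main2}
Suppose that $p>n$ and $q>n^2$. If $h\ge7$, then $M_\pi$ is the least $M$ such that $H_M=E^\times$.
\end{theorem}

Every element of $F[\beta]$ is a quotient of two values $Q(\beta)$ with $\deg Q\le n/2$, by a dimension count, and this accounts for Jacquet's bound. Proposition~\ref{Structure} decides exactly when $H_M=E^\times$. The least such $M$ is $d\,m_\pi$, apart from three exceptional families over prime residue fields. For instance, a supercuspidal of $\GL(5,F)$ of depth $7/5$ has $M_\pi=2$ when $q\ge p^2$, whereas both $M_\pi=1$ and $M_\pi=2$ occur when $q=p$.

Theorem~\ref{Main1} also shows which supercuspidals need the full range of twists.

\begin{corollary}\label{Sharp}
Suppose that $p>n\ge4$ and $q>n^2$. A supercuspidal $\pi$ has $M_\pi<\lfloor n/2\rfloor$ unless
\begin{enumerate}
\item $[E:K]=2$; or
\item $e>1$, $f=2$, and $\pi$ is not saturated; or
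\item $n$ is odd, $d=f=1$, and $h\equiv\pm2\pmod n$.
\end{enumerate}
We have $M_\pi=\lfloor n/2\rfloor$ in the first two cases, and in the third when $q\ge p^3$.
\end{corollary}

A $k$-middle supercuspidal of $\GL(kN,F)$ has $(d,e,f,h)=(1,N,k,1)$ by \cite[Subsection 3.3]{AHL}. Under our hypotheses on $p$ and $q$, which are stronger than those of \cite{AHL}, we therefore get $M_\pi\le N$ for every $k$. More precisely, $M_\pi=N-1$ if $k=2$ and $\pi$ is saturated, and $M_\pi=N$ in all other cases once $q>q_0$.

We do not treat $p\le n$ or $q\le n^2$. For saturated $\pi$ with $m_\pi>1$, we prove only the upper bound in three situations: $2\le h\le6$ and $q=p$; $h=2$ and $q=p^2$; and $h=1$, $f\ge3$, and $q\le q_0$.

We work on the Galois side. If $\delta$ has small depth, replacing $\xi$ by $\xi\delta$ multiplies a twisted gamma factor by $\delta(Q(\beta))^{-1}$, where $Q$ is a polynomial attached to the twist. This principle comes from \cite{DH} and is used in \cite{A,AHL,ALST,AS}. Most of our lower bounds adapt the level-one perturbations of \cite{A,ALST}. For the upper bound we must allow $\delta$ of large depth, and then non-linear terms appear. We cancel them by using virtual twists whose rational function is close to $1$ on a whole disc around $\beta$. The twists of least degree that achieve this come from the Farey neighbors of $h/e$.

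Section~\ref{Background} contains background material. In Section~\ref{Poly}, we attach polynomials to representations and study the groups $H_M$. Section~\ref{Gamma} contains the computations of gamma factors, and Section~\ref{Proofs} the proofs of the results above.

\section*{AI Disclosure}

This paper was written by Claude, an AI system. Ideas taken from earlier work are credited in the text.

\section{Notation and background}\label{Background}

In this section, we set up notation, translate the problem to the Weil group, and collect the facts about local factors and character sums that we need.

\subsection{Notation}

We assume throughout that $p>n\ge2$ and $q>n^2$. Let $\Omega$ be a maximal tamely ramified extension of $F$. Polynomials over $F$ of degree less than $p$ split in $\Omega$. The letter $L$, with or without decoration, denotes a finite extension of $F$ in $\Omega$. We use the standard symbols $\cO_L$, $\cP_L$, $k_L$, $q_L$, $U_L^i$, $W_L$. The character $\psi_L=\psi_F\circ\tr_{L/F}$ is trivial on $\cP_L$ but not on $\cO_L$.

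Let $v$ be the additive valuation on $\Omega$; it will be normalized in Subsection~\ref{Invariants}. We write $x\sim y$ if $v(x/y-1)>0$, and we put
\[
\|y\|=\max(0,-v(y)),\qquad B(z,t)=\{x\in\Omega: v(x-z)>-t\}.
\]
We call $\|y\|$ the \textit{size} of $y$. Characters need not be unitary, and those of $L^\times$ are identified with those of $W_L$. The \textit{depth} of a character $\theta$ is the least $j\ge0$ such that $\theta(1+x)=1$ whenever $v(x)>j$. A character of depth zero is \textit{tame}.

\subsection{Representations of the Weil group}

All representations of Weil groups are smooth, semisimple, and finite-dimensional, and $\tau_L$ denotes restriction to $W_L$. The irreducible representations of $W_F$ of dimension less than $p$ are those induced from admissible pairs of degree less than $p$ \cite[Theorem 2.2.2]{Moy}.

Each supercuspidal support contains exactly one irreducible generic representation \cite{Z}, and gamma factors depend only on the supercuspidal support \cite{JPSS}. So the local Langlands correspondence \cite{HT,Hen,LRS} identifies the irreducible generic representations of $\GL(r,F)$ with the $r$-dimensional representations of $W_F$, preserving gamma factors of pairs. For a virtual representation $T$ of $W_L$, write $\gamma(T)=\gamma(s,T,\psi_L)$. Call $n$-dimensional representations $\sigma$ and $\tilde\sigma$ of $W_F$ \textit{$M$-equivalent} if
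\[
\gamma(\sigma\otimes\tau^\vee)=\gamma(\tilde\sigma\otimes\tau^\vee)\quad\text{whenever }\dim\tau\le M.
\]
If $\sigma$ is the parameter of $\pi$, then $M_\pi\le M$ exactly when every $\tilde\sigma$ that is $M$-equivalent to $\sigma$ is isomorphic to $\sigma$.

Let $\Log(1+x)=\sum_{k=1}^{p-1}(-1)^{k-1}x^k/k$. This turns products into sums, up to $p$-integral terms of degree at least $p$.

\begin{definition}
An element $y\in L$ \textit{represents} a character $\theta$ of $L^\times$ if
\[
\theta(1+x)=\psi_L\big(y\Log(1+x)\big)\quad\text{for all $x\in L$ with }v(x)>\|y\|/p .
\]
Suppose that $T\cong\bigoplus_i\Ind_{L_i/L}\theta_i$ and that $y_i$ represents $\theta_i$. The images of the $y_i$ under all $L$-embeddings $L_i\to\Omega$ form a multiset, whose members we call the \textit{roots} of $T$. We write $S_k(T)\in L$ for the sum of their $k$th powers.
\end{definition}

Every $y\in L$ represents some character $\theta$, and $\theta$ has depth $\|y\|$. The same $y$ represents $\theta\circ N_{L'/L}$, so restriction to $W_{L'}$ preserves roots by Mackey's formula. Roots depend on choices, which will always be clear from the context.

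\subsection{Local factors}

For the facts in this subsection, see \cite[Sections 23, 29, 30]{BH1}. We have
\[
\gamma(\Ind_{L'/L}T)=\lambda_{L'/L}^{\dim T}\,\gamma(T),\qquad \det\Ind_{L'/L}\theta=\varkappa_{L'/L}\cdot\theta|_{L^\times},
\]
where $\lambda_{L'/L}$ is the Langlands constant and $\varkappa_{L'/L}=\det\Ind_{L'/L}1$. If $y$ represents $\theta$ and $\|y\|>0$, then
\begin{equation}\label{Tate}
\gamma(\theta)=\theta(y)^{-1}\psi_L(y)\,|y|_L^{1/2-s}\,\mathfrak g(y).
\end{equation}
Here $\mathfrak g(y)=1$ if $y\cO_L$ is an odd power of $\cP_L$. If $y\cO_L=\cP_L^{-2i}$, then
\[
\mathfrak g(y)=q_L^{-1/2}\sum_{x\in\cP_L^i/\cP_L^{i+1}}\theta(1+x)^{-1}\psi_L(yx)=q_L^{-1/2}\sum_{x\in\cP_L^i/\cP_L^{i+1}}\psi_L(yx^2/2).
\]
Thus $\mathfrak g(y)$ depends only on $yU_L^1$. If $\theta$ is tame and ramified, then
\begin{equation}\label{TameGauss}
\gamma(\theta)=q_L^{-1/2}\sum_{x\in k_L^\times}\theta(x)^{-1}\psi_L(x).
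\end{equation}
Finally, $\gamma(T)$ is a monomial in $q_L^{-s}$ if and only if $T$ has no unramified constituent. Indeed, the $L$-factors contribute $\prod_i(1-z_iq_L^{-s})/(1-z_i^{-1}q_L^{s-1})$, and a non-empty finite multiset $\{z_i\}$ in $\mathbb C^\times$ cannot equal $\{q_Lz_i\}$.

\subsection{Character-sum estimates}

\begin{theorem}[{Katz \cite[Theorem 1]{K2}}]\label{Katz}
Let $z$ generate an extension $k'/k_L$ of degree $f\ge2$. For a non-trivial character $\chi$ of $k'^\times$, we have $\big|\sum_{t\in k_L}\chi(z-t)\big|\le(f-1)\sqrt{q_L}$.
\end{theorem}

For an \'etale $k_L$-algebra $A$ of degree $r\ge1$, a character $\chi$ of $A^\times$, and $t\in k_L^\times$, put
\[
\Kl_\chi(t)=\sum_{x\in A,\ Nx=t}\chi(x)\psi_L(\tr x).
\]

\begin{theorem}[Deligne, Katz]\label{Sheaf}
Up to sign, $\Kl_\chi$ is the trace function of a lisse sheaf $\mathcal K_\chi$ on $\mathbb G_m$ of rank $r$, which is pure of weight $r-1$ and geometrically irreducible. All its slopes at $\infty$ equal $1/r$. It is tame at $0$, and the characters of its monodromy there are the $r$ geometric components of $\chi$.
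\end{theorem}

See \cite[Section 7]{D2} and \cite[Theorems 4.1.1 and 7.4.1, Section 8.8]{K1}. We combine this with the following consequence of \cite{D3} and the Euler--Poincar\'e formula. If $\mathcal F$ is lisse on $\mathbb G_m$, pure of weight $w$, tame at $0$, and has no geometrically constant non-zero quotient, then
\begin{equation}\label{Weil}
\Big|\sum_{t\in k_L^\times}\tr(\mathrm{Frob}_t\mid\mathcal F)\Big|\le\mathrm{Swan}_\infty(\mathcal F)\,q_L^{(w+1)/2}.
\end{equation}

The next lemma is used only when $h=1$. Its proof is the classical sieve for primitive elements; compare \cite{Cohen}.

\begin{lemma}\label{Sieve}
There is an absolute constant $q_0$ with the following property. Let $q_L>q_0$, let $k'/k_L$ have degree $f$ with $3\le f<p$, and let $z\in k'^\times$ generate $k'^\times/k_L^\times$. Then some element of $k'^\times$ that is not conjugate to $z$ generates $k'^\times/k_L^\times$ and has the same norm and trace as $z$.
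\end{lemma}

\begin{proof}
Write $q$ for $q_L$. Let $N_0=(q^f-1)/(q-1)$, let $\vartheta=\varphi(N_0)/N_0$, and let $\omega$ be the number of squarefree divisors of $N_0$. Then $\vartheta\omega\ge1$. The indicator function $I$ of the generators is a linear combination of characters $\chi$ of $k'^\times/k_L^\times$, and the absolute values of the coefficients add up to $\vartheta\omega$. The number of generators with the norm and trace of $z$ is
\[
N^*=\frac1q\sum_{a\in k_L}\ \sum_{Nx=Nz}I(x)\,\psi_L(a\tr x-a\tr z).
\]
The map from the kernel of the norm to $k'^\times/k_L^\times$ has kernel and cokernel of the same order $c$. So the inner sum for $a=0$ equals $c\,\varphi(N_0)/\varphi(c)\ge\varphi(N_0)$.

For each $\chi$, the terms with $a\ne0$ give $\sum_a\psi_L(-a\tr z)\Kl_\chi(a^fNz)$. The corresponding sheaf has rank $f$ and slopes at most $1$. If it had a geometrically constant quotient, then $\mathcal K_\chi$ would be, geometrically, the direct image under $a\mapsto a^fNz$ of a rank one sheaf unramified at $0$. Its monodromy at $0$ would then contain both trivial and non-trivial characters, although the conjugates of $\chi$ all have the same order. Hence \eqref{Weil} bounds the sum by $fq^{f/2}$, and
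\[
N^*\ge\vartheta\,\big(q^{f-2}-f\omega q^{f/2-1}\big).
\]
We have $\omega\le Cq^{f/10}$ with $C$ absolute, and $f/2-1-f/10\ge f/15$. So $q^{f/2-1}\ge2f\omega$ for $q$ beyond an absolute constant. Then $N^*\ge\vartheta\omega fq^{f/2-1}>f$.
\end{proof}

\section{Polynomials Attached to Representations}\label{Poly}

In this section, we encode the wild part of a representation of $W_F$ in a polynomial. We then recover the invariants $d,e,f,h$ and determine when $H_M=E^\times$.

\subsection{Parameters}

Fix a uniformizer $\varpi_F$. Let $\cC$ be the group of $c\in\Omega^\times$ such that $c^k\in\varpi_F^{\mathbb Z}$ for some $k$ prime to $p$. We call its elements \textit{monomials}. As in \cite{Howe}, we have $L^\times=(\cC\cap L)\times U_L^1$. Hence every $z\in L$ is congruent modulo $\cO_L$ to a unique finite sum of monomials with distinct negative valuations. This is the \textit{expansion} of $z$, and its terms lie in $F[z]$.

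For each monomial $c$ with $v(c)<0$, choose a character $\chi_c$ of $F[c]^\times$ represented by $c$. By choosing first for orbit representatives, we arrange that $\chi_{gc}={}^g\chi_c$ for all $g\in W_F$.

\begin{definition}
An element $z\in L$ with expansion $\sum c_i$ is a \textit{parameter} of a character $\theta$ of $L^\times$ if $\theta$ and $\prod_i\chi_{c_i}\circ N_{L/F[c_i]}$ differ by a tame character. Suppose that $\tau\cong\bigoplus_i\Ind_{L_i/F}\eta_i$ and that $z_i$ is a parameter of $\eta_i$. We say that the product of the characteristic polynomials over $F$ of the $z_i\in L_i$ is \textit{attached} to $\tau$.
\end{definition}

Every character has a parameter, by induction on the depth. So every representation of $W_F$ of dimension less than $p$ has an attached polynomial. Conversely, every monic polynomial of degree less than $p$ is attached to a representation of that dimension.

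\begin{lemma}\label{Roots}
Let $z\in L$ be a parameter of $\theta$.
\begin{enumerate}
\item If $z'\in L$ is a parameter of $\theta'$, then $z-z'$ represents $\theta/\theta'$.
\item If $Q$ is attached to $\tau$, then $\theta\otimes\tau_L^\vee$ has roots $z-c$, where $c$ runs over the roots of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The common initial terms of the two expansions cancel in $\theta/\theta'$. Distinct monomials satisfy $v(c-c')=\min(v(c),v(c'))$, so every remaining monomial has size at most $\|z-z'\|$. The defining identities of the remaining $\chi_c$ therefore all hold for $v(x)>\|z-z'\|/p$. Multiplying them gives (1). Part (2) follows from (1), Mackey's formula, and $\chi_{gc}={}^g\chi_c$.
\end{proof}

\subsection{The invariants of a supercuspidal representation}\label{Invariants}

From now on, $\sigma=\Ind_{E/F}\xi$ is the Langlands parameter of a supercuspidal representation $\pi$ of $\GL(n,F)$. Let $\beta=c_1+c_2+\cdots$ be the expansion of a parameter of $\xi$, with $v(c_1)<v(c_2)<\cdots$. Let $P$ be the characteristic polynomial of $\beta\in E$ over $F$.

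If $F[\beta]\ne E$, put $\alpha=\beta$ and $\rho=0$. Otherwise, let $i$ be least with $F[c_1,\dots,c_i]=E$, and put
\[
\alpha=c_1+\dots+c_{i-1},\qquad b=\beta-\alpha,\qquad b_0=c_i,\qquad u=b/b_0\in U_E^1,\qquad\rho=\|b\|.
\]
In both cases, let $K=F[\alpha]$ and let $\phi$ be a character of $K^\times$ with parameter $\alpha$. Put $\xi_0=\xi/\phi_E$ and $\sigma_0=\Ind_{E/K}\xi_0$, so that $\sigma=\Ind_{K/F}(\phi\otimes\sigma_0)$. Fix a uniformizer $\varpi_K\in\cC\cap K$, and \textit{normalize $v$ so that $v(\varpi_K)=1$}.

By Lemma~\ref{Roots}(1), the restriction of $\xi$ to $U_E^{k+1}$ factors through the norm to a subfield $L$ exactly when $L$ contains every $c_j\notin\cP_E^{-k}$. So $K$ is the field of the introduction, and $\rho=h/e$. If $h=0$, then $e=1$ by admissibility. If $h>0$, then $E=K[b_0]$ is generated by a monomial. It follows that $h$ is prime to $e$, and that the reduction of the root of unity
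\[
\zeta=\varpi_K^hb_0^e
\]
generates $k_E$ over $k_K$. When $e>1$, the representation $\pi$ is saturated if and only if $\bar\zeta$ generates $k_E^\times/k_K^\times$. Put $\rho^+=\lfloor\rho\rfloor+1$.

\begin{lemma}\label{Discs}
A non-zero $Q\in F[X]$ of degree at most $n$ has at most $(\deg Q)/d$ roots in $B(\alpha,\rho^+)$. If $h>0$, it has at most $(\deg Q)/n$ roots in $B(\beta,\rho)$.
\end{lemma}

\begin{proof}
If $g\in W_F$ and $g\alpha\ne\alpha$, then $\|g\alpha-\alpha\|$ is the size of a monomial of $\alpha$, which is an integer greater than $\rho$. So $B(\alpha,\rho^+)$ has $d$ disjoint conjugates. In the same way, $B(\beta,\rho)$ has $n$ disjoint conjugates when $h>0$. Conjugate discs contain equally many roots of $Q$.
\end{proof}

Let $\Phi$ be the minimal polynomial of $\alpha$ over $F$. For $a\in K$, let $A_a\in F[X]$ be the polynomial of degree less than $d$ with $A_a(\alpha)=a$. Lemma~\ref{Discs} gives, for $a\neq0$ and $\alpha\ne z\in B(\alpha,\rho^+)$,
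\begin{equation}\label{Leading}
A_a(z)\sim a,\qquad\Phi(z)\sim\Phi'(\alpha)(z-\alpha).
\end{equation}

\subsection{Farey neighbors}

For the rest of this section, suppose that $h>0$. Fix $1\le M<n$ and put $m=\lfloor M/d\rfloor$. In this subsection we assume that $1\le m<e$.

Let $t_-<\rho<t_+$ be the closest fractions to $\rho$ with denominator at most $m$, and write $t_\pm=a_\pm/r_\pm$ in lowest terms. Then $t_-\ge0$, $t_+\le\rho^+$, and $a_+r_--a_-r_+=1$. The positive integers
\[
\kappa_+=ea_+-hr_+,\qquad\kappa_-=hr_--ea_-
\]
satisfy
\begin{equation}\label{Farey}
e=\kappa_-r_++\kappa_+r_-,\qquad h=\kappa_-a_++\kappa_+a_-,
\end{equation}
and so are coprime. There are two fractions $a/r$ with $1\le r<e$ and $ea-hr=\pm1$, one on each side of $\rho$. Their denominators are $h^*$ and $e-h^*$, and any fraction strictly between one of them and $\rho$ has denominator greater than $e$. Hence
\begin{equation}\label{Parents}
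\min(\kappa_+,\kappa_-)=1\iff m\ge h^*,\qquad\kappa_+=\kappa_-=1\iff m\ge e-h^*.
\end{equation}

A \textit{good term} is an expression $\varpi_K^ib^l$ with $(i,l)\in\mathbb Z^2\setminus\{0\}$, $i\ge lt_+$, and $i\ge lt_-$. Its \textit{level} is $ie-lh$. The coordinates $x=ir_--la_-$ and $y=ir_+-la_+$ identify good terms with non-zero pairs of non-negative integers, and the level becomes $x\kappa_++y\kappa_-$. So the number of good terms of level $w\ge1$ is
\[
\nu(w)=\#\{(x,y)\in\mathbb Z_{\ge0}^2:x\kappa_++y\kappa_-=w\}.
\]
Let $V_w\subset\cP_E^w/\cP_E^{w+1}$ be their $k_K$-span. Their exponents $l$ are all the members of one class modulo $e$ in a real interval containing $0$, and consecutive terms differ by the factor $\varpi_K^hb^e\sim\zeta$. Therefore
\begin{equation}\label{Dim}
\dim V_w=\min(f,\nu(w)),\quad\text{and $V_w$ is spanned by good terms with $|l|\le ef<p$.}
\end{equation}

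\begin{definition}
We say that $m$ has \textit{type I} if $f=1$ and $\min(\kappa_+,\kappa_-)=1$, or if $f=2$ and $\kappa_+=\kappa_-=1$. It has \textit{type II} if $(f;\kappa_+,\kappa_-)$ is $(1;2,3)$, $(2;1,2)$, or $(3;1,1)$, up to interchanging $\kappa_+$ and $\kappa_-$.
\end{definition}

In type I, $\nu(w)\ge f$ for all $w$. Outside type I, $\nu(1)<f$. In type II, $\nu(1)=f-1$ and $\nu(w)\ge f$ for $w\ge2$.

Let $\fa\subset\cP_E$ be the $\cO_K$-span of all good terms. It is a lattice in $E$ which is closed under multiplication and contains $\varpi_K$. So $1+\fa$ is an open subgroup of $U_E^1$ containing $U_K^1$.

\begin{lemma}\label{Contain}
Let $Q\in F[X]$ be non-zero of degree at most $M$. Each root $c$ of $Q$ satisfies $v(c-\alpha)\le-t_+$ or $v(c-\alpha)\ge-t_-$. If $l$ roots are of the second kind, then $Q(\beta)\in K^\times b^l(1+\fa)$.
\end{lemma}

\begin{proof}
If $c\in B(\alpha,\rho^+)$, then $[K[c]:K]\le m$ by Lemma~\ref{Discs}. So $c=\alpha$, or $v(c-\alpha)$ has denominator at most $m$. This proves the first claim. Separating the two kinds of roots gives a factorization over $K$,
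\[
Q(\alpha+X)=a\,X^l\Big(1+\sum_{k\ge1}x_kX^k\Big)\Big(1+\sum_{k\ge1}y_kX^{-k}\Big),
\]
with $v(x_k)\ge kt_+$ and $v(y_k)\ge-kt_-$. Now put $X=b$.
\end{proof}

\subsection{The groups $H_M$}

Let $\Gamma_M\subset F(X)^\times$ be the group generated by the non-zero polynomials of degree at most $M$. For $w\ge1$, consider the $R\in\Gamma_M$ such that
\[
v(R(z)-1)\ge w/e\quad\text{for all }z\in B(\beta,\rho).
\]
The classes of the elements $R(\beta)-1$ form a subgroup $\Lambda_w$ of $\cP_E^w/\cP_E^{w+1}$.

\begin{lemma}\label{Generate}
\begin{enumerate}
\item If $m\ge e$, then $H_MU_E^1=E^\times$ and $\Lambda_w=\cP_E^w/\cP_E^{w+1}$ for all $w$.
\item If $1\le m<e$, then $H_MU_E^1=K^\times\langle b\rangle U_E^1$ and $\Lambda_w\supset V_w$ for all $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $\sim$ is meant at every point of $B(\beta,\rho)$. By \eqref{Leading}, $H_MU_E^1$ contains $K^\times$ and $b$. Also, for $0\le l<m$ and $a\in K^\times$, some polynomial $A_{a'}\Phi^l$, of degree less than $M$, is $\sim ab^l$.

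(1) Here $f\ge2$, since $M<n$. For $t\in\cO_K$, a suitable polynomial $Z_t=\Phi^e-A_a$ satisfies $Z_t\sim\Phi'(\alpha)^e\varpi_K^{-h}(\zeta-t)$. As in \cite{AHL}, Theorem~\ref{Katz} and $q_K>(f-1)^2$ show that the reductions of the $\zeta-t$ generate $k_E^\times$. So $H_MU_E^1=E^\times$. Given $w$, choose $0\le l<e$ and $a\in K^\times$ with $v(ab^l)=w/e$. The functions $1+A_{a'}\Phi^l/Z_t$ show that $\Lambda_w$ contains the $k_K$-line through $ab^l/(\zeta-t)$. For $f$ values of $t$ with distinct reductions, these lines are independent.

(2) The first claim follows from Lemma~\ref{Contain}. For the second, we use the identity
\begin{equation}\label{Differences}
\prod_{J\subset\{1,\dots,k\}}\Big(1-\sum_{j\in J}x_j\Big)^{(-1)^{k-|J|}}=1-x_1\cdots x_k\big((k-1)!+\text{terms of positive degree}\big)
\end{equation}
in $\mathbb Z[[x_1,\dots,x_k]]$. To see it, note that the product equals $1$ when some $x_j$ is zero, and find the coefficient of $x_1\cdots x_k$ by taking logarithms. Suppose that $x_j=Y_j/Z$, where $Y_j,Z\in F[X]$ have degree at most $M$, and that each $x_j$ has positive valuation on $B(\beta,\rho)$. If $k\le p$, then the product is an element $R\in\Gamma_M$ with $R-1\sim-(k-1)!\,x_1\cdots x_k$.

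By \eqref{Dim}, it suffices to show that $\Lambda_w$ contains $\epsilon\mu$, for each $\epsilon\in\cO_K^\times$ and each good term $\mu=\varpi_K^ib^l$ of level $w$ with $|l|<p$. Put $\mu_+=\varpi_K^{a_+}b^{r_+}$ and $\mu_-=\varpi_K^{-a_-}b^{-r_-}$. Both are good terms.

Suppose that $l<0$, and write $-l=kr_-+l_0$ with $1\le l_0\le r_-$. Then $\mu/\mu_-^k$ is a good term. Take $Z=\Phi^{r_-}$, and choose $x=A_a/Z\sim\mu_-$ and $x_0=A_{a'}\Phi^{r_--l_0}/Z\sim\epsilon\mu/\mu_-^k$. Applying \eqref{Differences} to $x_0$ and $k$ copies of $x$ gives $k!\,\epsilon\mu\in\Lambda_w$, and $k!$ is prime to $p$.

Suppose that $l\ge0$, and write $l=kr_++l_0$ with $0\le l_0<r_+$. Take $Z=A_a$ with $x=\Phi^{r_+}/Z\sim\mu_+$. If $(i,l)\ne k(a_+,r_+)$, then $\mu/\mu_+^k$ is a good term, and we argue as before with $x_0=A_{a'}\Phi^{l_0}/Z$. Otherwise, change $a$ so that $x\sim\epsilon\mu_+$, and use $k$ copies of $x$ to get $\epsilon^k\mu\in\Lambda_w$. This is enough. Indeed, the $(k-1)$st finite difference of $X^k$ is $k!X$ plus a constant, so the $k$th powers generate $k_K$ additively.
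\end{proof}

\begin{proposition}\label{Structure}
Let $h>0$, $1\le M<n$, and $m=\lfloor M/d\rfloor$. Then $H_M=E^\times$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $m\ge e$;
\item[(b)] $1\le m<e$, $\pi$ is saturated, and $m$ has type I;
\item[(c)] $1\le m<e$, $\pi$ is saturated, $m$ has type II, $q_K=p$, and the class of $u-1$ in $\cP_E/\cP_E^2$ is not in $V_1$.
\end{itemize}
If none of these holds, then $H_MU_E^4\ne E^\times$. The least $M$ satisfying \textup{(a)} or \textup{(b)} is $d\,m_\pi$.
\end{proposition}

\begin{proof}
The last claim follows from \eqref{Parents}. In cases (a) and (b), Lemma~\ref{Generate} shows that the closed subgroup $H_M$ is dense. If $m=0$, then $H_M\subset K^\times U_E^1\ne E^\times$ by \eqref{Leading}. If $1\le m<e$ and $\pi$ is not saturated, then $H_MU_E^1\ne E^\times$. So we may assume that $1\le m<e$, that $\pi$ is saturated, and that $m$ does not have type I.

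In type II, Lemma~\ref{Generate} shows that $H_M$ contains $U_E^2$ and $1+\fa$. Lemma~\ref{Contain} and its proof, applied to $A_a$ and $\Phi$, then give $H_M=K^\times\langle b\rangle(1+\fa)U_E^2$. Modulo $K^\times U_E^2$, the order of $b_0$ is prime to $p$ and the order of $u$ divides $p$. Hence $H_M$ contains $u$ and $b_0$, and so contains $\cC\cap E$. It follows that $H_M=E^\times$ exactly when $u-1$ generates the group $(\cP_E/\cP_E^2)/V_1\cong k_K$. This is condition (c).

Suppose finally that $m$ has neither type. By Lemma~\ref{Contain}, the projection $E^\times\to U_E^1$ with kernel $\cC\cap E$ maps $H_M$ into $\langle u\rangle(1+\fa)$. So it suffices to show that $U_E^1/(1+\fa)U_E^4$ is not cyclic. If $\nu(1)\le f-2$, then its quotient $(\cP_E/\cP_E^2)/V_1$ is not cyclic. Otherwise there are two possibilities. Either $f=1$, both $\kappa_\pm\ge2$, and $\{\kappa_+,\kappa_-\}\ne\{2,3\}$; or $f=2$ and $\{\kappa_+,\kappa_-\}=\{1,\kappa\}$ with $\kappa\ge3$. In both cases $\nu(1)+\nu(2)+\nu(3)\le3f-2$, and $e\ge4$ by \eqref{Farey}. So the group has order at least $q_K^2$ and exponent $p$.
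\end{proof}

\section{Computation of Twisted Gamma Factors}\label{Gamma}

In this section, we compute the effect on a gamma factor of tensoring with a less ramified representation. We then deduce that $M$-equivalent representations have nearby polynomials.

\subsection{A twisting formula}

Deligne and Henniart \cite[Theorem 4.6]{DH} treat twists of less than half the depth. For the representations considered here, the range can be extended at the cost of an extra factor.

\begin{proposition}\label{Twist}
Let $\Sigma$ and $T$ be representations of $W_L$, and let $D>0$. Suppose that the roots of $T$ have size at least $D$ and that those of $\Sigma$ have size less than $(1-1/p)D$. Let $y_T$ be the product of the roots of $T$. Then
\[
\gamma(\Sigma\otimes T)=\gamma(T)^{\dim\Sigma}\,\det\Sigma(y_T)^{-1}\,\psi_L\Big(\sum_{k=1}^{p-2}\frac{(-1)^k}{k(k+1)}S_{k+1}(\Sigma)\,S_{-k}(T)\Big).
\]
\end{proposition}

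\begin{proof}
First let $\Sigma=\mu$ and $T=\theta$ be characters, represented by $x$ and $y$. Then $y+x$ represents $\mu\theta$, and $v(x/y)>\|y\|/p$. By \eqref{Tate},
\[
\frac{\gamma(\mu\theta)}{\gamma(\theta)}=\mu(y)^{-1}(\mu\theta)(1+x/y)^{-1}\psi_L(x)=\mu(y)^{-1}\psi_L\big(x-(y+x)\Log(1+x/y)\big).
\]
The last argument equals $\sum_{k=1}^{p-2}\frac{(-1)^k}{k(k+1)}x^{k+1}y^{-k}$ plus a unit multiple of $x^py^{1-p}\in\cP_L$. This is the required formula.

Since $\gamma$ is inductive in dimension zero, the formula follows for $\Sigma=\mu$ and arbitrary $T$. Applied over an extension $L'$, it also computes $\gamma(\Ind_{L'/L}(\mu-1)\otimes T)$, and $\det\Ind_{L'/L}(\mu-1)=\mu|_{L^\times}$. For a general $\Sigma=\bigoplus_i\Ind_{L_i/L}\mu_i$, write
\[
\Sigma-\dim\Sigma=\sum_i\Ind_{L_i/L}(\mu_i-1)+\sum_i\big(\Ind_{L_i/L}1-[L_i:L]\big).
\]
By Brauer induction in dimension zero \cite[Proposition 1.5]{D1}, the second sum is an integral combination of terms $\Ind_{L'/L}(\chi-1)$ with $\chi$ tame. Such a $\chi$ is represented by $0$, so these terms contribute only their determinants.
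\end{proof}

\begin{corollary}\label{Linear}
Let $T=T_1-T_2$, where the roots of $T_1$ and $T_2$ have size at least $D>0$. Put $R_T(X)=\prod(X+y_1)/\prod(X+y_2)$, where $y_i$ runs over the roots of $T_i$. Let $\mu$ be a character of depth $j<(1-1/p)D$. Suppose that $2j<D$, or that
\[
v\big(R_T(z)/R_T(0)-1\big)\ge j\quad\text{for all }z\in B(0,D).
\]
Then $\gamma(\mu\otimes T)=\gamma(T)\,\mu(R_T(0))^{-1}$.
\end{corollary}

\begin{proof}
Let $x$ represent $\mu$. If $2j<D$, then $v(x^{k+1}S_{-k}(T))\ge kD-(k+1)j>0$. Otherwise $j>0$. By Cauchy's inequalities, the coefficient of $X^k$ in $R_T(X)/R_T(0)$ has valuation at least $j+kD$ for $k\ge1$. The same then holds for
\begin{equation}\label{LogDer}
XR_T'(X)/R_T(X)=\sum_{k\ge1}(-1)^{k-1}S_{-k}(T)X^k.
\end{equation}
Hence $v(x^{k+1}S_{-k}(T))\ge k(D-j)>0$.
\end{proof}

\subsection{Twisting by tame characters}

The method of the next proof is that of Yun's appendix to \cite{NZ}.

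\begin{lemma}\label{TamePart}
For $i=1,2$, let $\Sigma_i$ be a tamely ramified representation of $W_L$ of dimension $0\le r_i\le n$, and let $T_i$ be a representation whose roots have positive size. Suppose that $\Sigma_2$ has no one-dimensional constituent, and that
\[
\gamma\big(\mu\otimes(\Sigma_1\oplus T_1)\big)=\gamma\big(\mu\otimes(\Sigma_2\oplus T_2)\big)
\]
for all tame $\mu$. Then $\Sigma_1$ and $\Sigma_2$ have isomorphic restrictions to inertia.
\end{lemma}

\begin{proof}
By Corollary~\ref{Linear}, $\gamma(\mu\otimes\Sigma_1)=C\mu(y)\gamma(\mu\otimes\Sigma_2)$ for a fixed $y\in L^\times$ and a fixed monomial $C$ in $q_L^{-s}$. The right side is a monomial, so $\mu\otimes\Sigma_1$ never has an unramified constituent.

Write $\Sigma_i$ as a sum of representations induced from tame characters of unramified extensions. The inverses of these characters define a character $\chi_i$ of an \'etale $k_L$-algebra of degree $r_i$. Put $J_i=q_L^{(1-r_i)/2}\Kl_{\chi_i}$, where $\Kl_{\chi_i}$ means the indicator function of $1$ if $r_i=0$. By \eqref{TameGauss},
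\[
\gamma(\mu\otimes\Sigma_i)=\pm q_L^{-1/2}\sum_{t\in k_L^\times}J_i(t)\mu(t)^{-1},
\]
with a sign independent of $\mu$, and this number has absolute value $1$. Therefore $y$ is a unit, $\sum_t|J_i(t)|^2=q_L$, and $J_1(t)=C'J_2(\bar yt)$ with $|C'|=1$.

If exactly one $r_i$ is zero, then the other function takes a value of modulus $\sqrt{q_L}>n$, contrary to Theorem~\ref{Sheaf}. Suppose that both $r_i$ are positive, and let $\mathcal K'$ be the translate of $\mathcal K_{\chi_2}$ by $\bar y$. The Swan conductor of $\mathcal K_{\chi_1}\otimes\mathcal K'^\vee$ at $\infty$ is at most $\max(r_1,r_2)\le n$. If $\mathcal K_{\chi_1}$ and $\mathcal K'$ were not geometrically isomorphic, \eqref{Weil} would give
\[
q_L=\Big|\sum_tJ_1(t)\overline{J_2(\bar yt)}\Big|\le n\sqrt{q_L},
\]
which is false. So the two sheaves have the same monodromy at $0$, and the lemma follows.
\end{proof}

\subsection{Comparing polynomials}

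For $t\ge0$, let $v_t$ be the Gauss valuation on $\Omega[X]$ given by
\[
v_t\Big(\sum_kx_k(X-\alpha)^k\Big)=\min_k\,(v(x_k)-kt).
\]
If $v(c-\alpha)\ge-t$ and $Q$ has no root in $B(c,t)$, then $v(Q(z))=v_t(Q)$ for all $z\in B(c,t)$.

\begin{proposition}\label{Compare}
Let $h>0$ and $d\le M<n$. Let $\tilde\sigma$ be $M$-equivalent to $\sigma$, let $\tilde P$ be attached to $\tilde\sigma$, and put $G(t)=v_t(\tilde P-P)-v_t(P)$.
\begin{enumerate}
\item If $c\in L$ and $[L:F]\le M$, then $\tilde P(c)\sim P(c)$.
\item If $t\ge0$ has denominator at most $M/d$, then $G(t)>0$ and $G(t)\ge(1-1/p)t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\eta$ be a character of $L^\times$ with parameter $c$. Put $T=\sigma_L\otimes\eta^{-1}$ and $\tilde T=\tilde\sigma_L\otimes\eta^{-1}$. Twisting by $\Ind_{L/F}(\mu\eta^{-1})$ shows that
\begin{equation}\label{BaseChange}
\gamma(\mu\otimes T)=\gamma(\mu\otimes\tilde T)\quad\text{for every character $\mu$ of $L^\times$.}
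\end{equation}
By Lemma~\ref{Roots}, the roots of $T$ and $\tilde T$ are obtained from those of $P$ and $\tilde P$ by subtracting $c$. The roots of $T$ have size at least $\rho$, by Lemma~\ref{Discs}. So Lemma~\ref{TamePart}, with $\Sigma_2=0$, shows that the roots of $\tilde T$ have positive size. Corollary~\ref{Linear} now gives $\mu(\tilde P(c)/P(c))=1$ for all tame $\mu$.

(2) We may assume that $\tilde P\ne P$. Let $r$ be the denominator of $t$, and put $L=K(\varpi_K^{1/r})$. The polynomial $P(\tilde P-P)$ has fewer than $2n<q$ roots. So there is $c\in L$ with $v(c-\alpha)\ge-t$ such that $B(c,t)$ contains none of them. On this disc, $\tilde P/P-1$ has constant valuation $G(t)$. By (1), $G(t)>0$, and hence $\tilde P$ has no root in the disc.

Suppose that $G(t)<(1-1/p)t$. Choose a character $\mu$ of $L^\times$ of depth $G(t)$ with $\mu(\tilde P(c)/P(c))\ne1$. Corollary~\ref{Linear} applies to $\tilde T-T$ with $D=t$, and it contradicts \eqref{BaseChange}.
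\end{proof}

\section{Proof of Main Results}\label{Proofs}

In this section, we prove the upper bounds, then the lower bounds, and then combine them. We will often use the following remark. If $Q$ is attached to $\tau$ and $T=\xi\otimes\tau_E^\vee$, then $R_T(X)=Q(\beta+X)$, and
\begin{equation}\label{Ratio}
\frac{\gamma(\Ind_{E/F}(\xi\delta)\otimes\tau^\vee)}{\gamma(\sigma\otimes\tau^\vee)}=\frac{\gamma(\delta\otimes T)}{\gamma(T)}
\end{equation}
for every character $\delta$ of $E^\times$. If $\deg Q<n$, the roots of $T$ have size at least $\rho$. If $\deg Q<d$, they have size at least $\rho^+$.

\subsection{Twists that suffice}

\begin{proposition}\label{UpperZero}
If $h=0$, then $M_\pi\le d$.
\end{proposition}

\begin{proof}
Let $\tilde\sigma$ be $d$-equivalent to $\sigma$. Then \eqref{BaseChange} holds with $L=K$ and $\eta=\phi$. The tamely ramified part of $\sigma_K\otimes\phi^{-1}$ is $\sigma_0$, which is irreducible of dimension $f\ge2$. By Lemma~\ref{TamePart}, the tamely ramified part of $\tilde\sigma_K\otimes\phi^{-1}$ is $\Ind_{E/K}(\xi_0\delta)$ with $\delta$ unramified. As $\Ind_{E/F}(\xi\delta)$ is irreducible, Frobenius reciprocity gives $\tilde\sigma\cong\Ind_{E/F}(\xi\delta)$.

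By \eqref{Ratio} and Corollary~\ref{Linear}, $\delta(Q(\alpha))=1$ for every monic $Q$ of degree at most $d$ with no root in $B(\alpha,1)$. Taking $Q=X-c$, for all large $c\in F$, shows that $\delta$ is trivial on $F^\times$. Taking $Q$ proportional to $A_{\varpi_K}$ then gives $\delta(\varpi_K)=1$. Since $e=1$, we get $\delta=1$.
\end{proof}

For $h>0$, we first show that $\tilde P$ is close to $P$ at the radius $\rho$ itself. We use expansions in powers of $\Phi$, in the manner of MacLane \cite{Mac}.

\begin{lemma}\label{Close}
Let $h>0$. Suppose that $M$ satisfies condition \textup{(a)} or \textup{(b)} of Proposition~\ref{Structure}, or that it satisfies \textup{(c)} and $h\ge7$. Then, in the notation of Proposition~\ref{Compare}, $G(\rho)>\rho/p$.
\end{lemma}

\begin{proof}
In case (a), apply Proposition~\ref{Compare}(2) with $t=\rho$. Now suppose that $1\le m<e$. Write $\tilde P-P=\sum_{0\le k<ef}C_k\Phi^k$ with $\deg C_k<d$. When $C_k\ne0$, put
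\[
n_k=v\big(C_k(\alpha)\Phi'(\alpha)^{k-ef}\big)\in\mathbb Z,\qquad G_k(t)=n_k-kt+ef\max(t,\rho).
\]
For each conjugate $\alpha'$ of $\alpha$, the polynomial $P$ has $ef$ roots $z$ with $v(z-\alpha')=-\rho$. So $v_t(P)=ef\big(v(\Phi'(\alpha))-\max(t,\rho)\big)$ for $t\le\rho^+$. Together with \eqref{Leading}, this gives $G(t)=\min_kG_k(t)$ for $t<\rho^+$, and by continuity for $t=\rho^+$.

Fix $k$, and consider the integers $i=eG_k(\rho)$ and $g_\pm=r_\pm G_k(t_\pm)$. We must show that $pi>h$. Proposition~\ref{Compare}(2) and a direct calculation with \eqref{Farey} give
\begin{equation}\label{Key}
g_\pm\ge\max\big(1,(1-1/p)a_\pm\big),\qquad i=\kappa_-g_++\kappa_+g_--f\kappa_+\kappa_-.
\end{equation}
In particular, $i\ge(1-1/p)h-f\kappa_+\kappa_-$.

\textit{Case \textup{(c)}.} Here $f\kappa_+\kappa_-\le6$ and $n\ge5$, so $p=q\ge29$. Then $(1-2/p)h>6$ for $h\ge7$, as required.

\textit{Case \textup{(b)} with $f=1$.} The argument is symmetric in the two signs, so suppose that $\kappa_+=1$. Then $i=\kappa_-(g_+-1)+g_-$ and $h=\kappa_-a_++a_-$. Also $2g_->a_-$ and $\kappa_-\le e-1\le p-2$. If $a_+\ge2$, then $g_+\ge2$, so $p(g_+-1)\ge3g_+/2\ge a_+$ and $pi>h$. If $a_+\le1$, then $pi\ge(p-2)+2g_->\kappa_-+a_-\ge h$.

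\textit{Case \textup{(b)} with $f=2$.} Here $p\ge5$, $i\ge0$, and $i\ge4h/5-2$. Since $i$ is an integer, this suffices when $h\ge3$. It remains to exclude $G(\rho)=0$ when $h\le2$. In that situation $\kappa_+=1$ gives $hr_+=e-1$ and $t_+=1/r_+$, so that $\rho=(1-1/e)t_+<(1-1/p)t_+$.

Suppose that $G(\rho)=0$. The equality $G_k(\rho)=0$ forces $e\mid k$, and $k=0$ is ruled out by $\tilde P(\alpha)\sim P(\alpha)$. So it holds only for $k=e$. Thus, up to a common constant and terms of higher valuation for $v_\rho$, the polynomials $P$ and $\tilde P$ are monic quadratics in $\varpi_K^h(X-\alpha)^e$ whose reductions differ exactly in the middle coefficient. Hence $\tilde P$ has $2e$ roots $z$ with $v(z-\alpha)=-\rho$, and every root of $\tilde P$ is conjugate to one of them. Each such $z$ has $K\subset F[z]$, because the conjugates of $B(\alpha,\rho^+)$ are disjoint. It follows that $\tilde\sigma=\Ind_{K/F}(\phi\otimes\tilde\sigma_0)$, where $\tilde\sigma_0$ has the roots $z-\alpha$. Put $\Delta_k=S_k(\tilde\sigma_0)-S_k(\sigma_0)$. Since the middle coefficients differ, $v(\Delta_e)=-h$.

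Let $R$ be a product of integral powers of monic polynomials of degree at most $M$ with no root in $B(\alpha,t_+)$. Let $\tau$ be a corresponding virtual representation and $T=\phi\otimes\tau_K^\vee$, so that $R_T(X)=R(\alpha+X)$. We have $\gamma(\sigma_0\otimes T)=\gamma(\tilde\sigma_0\otimes T)$. Apply Proposition~\ref{Twist} with $D=t_+$. The terms with $k\ge e$ lie in $\cP_K$, so
\begin{equation}\label{Trace}
\frac{\det\tilde\sigma_0}{\det\sigma_0}\big(R(\alpha)\big)=\psi_K\Big(\sum_{k=1}^{e-1}\frac{(-1)^k}{k(k+1)}\Delta_{k+1}S_{-k}(T)\Big).
\end{equation}
Taking $R=X-c$, for all large $c\in F$, shows that the two determinants agree on $F^\times$.

Let $y$ be any uniformizer of $K$. Choose $a$ so that $x=\Phi^{r_+}/A_a$ has Taylor expansion $y(X-\alpha)^{r_+}+\cdots$. Then $x$ has positive valuation on $B(\alpha,t_+)$. Consider $1-x$ if $h=1$, and $(1-2x)/(1-x)^2$ if $h=2$. Up to a factor in $F^\times$, this function is an $R$ of the kind above, and its expansion is $1-y^h(X-\alpha)^{e-1}+\cdots$. By \eqref{LogDer} and \eqref{Trace}, $\psi_K(y^h\Delta_e/e)=1$. As the $h$th powers generate $k_K$ additively, this contradicts $v(\Delta_e)=-h$.
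\end{proof}

\begin{proposition}\label{Upper}
Under the hypotheses of Lemma~\ref{Close}, $M_\pi\le M$.
\end{proposition}

\begin{proof}
Let $\tilde\sigma$ be $M$-equivalent to $\sigma$. Since $G(\rho)>0$, the polynomials $P$ and $\tilde P$ have equally many roots in $B(\beta,\rho)$. So $\tilde P$ has exactly one root $\tilde\beta$ there. It lies in $E$ by uniqueness, and it has degree $n$ by Lemma~\ref{Discs}. Hence $\tilde\sigma=\Ind_{E/F}(\xi\delta)$, where $\xi\delta$ has parameter $\tilde\beta$. Moreover,
\[
v_\rho(P)+\rho+v(\beta-\tilde\beta)=v(\tilde P(\beta))\ge v_\rho(\tilde P-P).
\]
Thus $v(\beta-\tilde\beta)\ge G(\rho)-\rho$. By Lemmas~\ref{Roots} and~\ref{Close}, $\delta$ has depth $w/e<(1-1/p)\rho$ for some integer $w\ge0$.

We apply \eqref{Ratio} and Corollary~\ref{Linear} with $D=\rho$. The polynomials $X-c$, with $c\in F$ large, show that $\delta$ is trivial on $F^\times$. It follows that $\delta(R(\beta))=1$ for every $R\in\Gamma_M$ with $v(R/R(\beta)-1)\ge w/e$ on $B(\beta,\rho)$, and for every $R\in\Gamma_M$ if $2w<h$.

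If $w\ge1$, then $\delta$ is non-trivial on $U_E^w/U_E^{w+1}$ but trivial on $1+\Lambda_w$. By Lemma~\ref{Generate}, this can happen only in case (c), with $w=1$. So $2w<h$ in all cases, and $\delta$ is trivial on $H_M=E^\times$.
\end{proof}

\subsection{Twists that do not suffice}

If $h>0$, then $\xi\otimes\sigma_E^\vee$ is the sum of the trivial character and a representation whose roots have size at least $\rho$. By Frobenius reciprocity,
\begin{equation}\label{Distinct}
\Ind_{E/F}(\xi\delta)\not\cong\sigma\quad\text{if $\delta\ne1$ has depth less than $\rho$.}
\end{equation}

\begin{proposition}\label{LowerLinear}
We always have $M_\pi\ge d$. If $M<n$ and $H_MU_E^{w+1}\ne E^\times$ for some integer $w$ with $0\le2w<h$, then $M_\pi>M$.
\end{proposition}

\begin{proof}
For the second claim, take a non-trivial character $\delta$ of $E^\times/H_MU_E^{w+1}$. By \eqref{Ratio} and Corollary~\ref{Linear}, $\Ind_{E/F}(\xi\delta)$ is $M$-equivalent to $\sigma$, and \eqref{Distinct} applies.

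In the same way, by \eqref{Leading}, $\Ind_{E/F}(\xi\delta)$ is $(d-1)$-equivalent to $\sigma$ for every character $\delta$ of $E^\times/K^\times U_E^1$. If $h>0$, take any $\delta\ne1$. If $h=0$, there are $(q_K^f-1)/(q_K-1)>f$ choices of $\delta$. At most $f$ of them give back $\sigma$, because the tamely ramified part of $\xi\otimes\sigma_E^\vee$ has dimension $f$.
\end{proof}

\begin{proposition}\label{LowerTwo}
Suppose that $m_\pi>1$ and that $\pi$ is saturated. If $h\ge3$ and $q_K\ge p^2$, or if $h=2$ and $q_K\ge p^3$, then $M_\pi\ge d\,m_\pi$.
\end{proposition}

\begin{proof}
Put $M=d\,m_\pi-1$. Then $m=m_\pi-1$ satisfies $1\le m<e$ and does not have type I, so $V_1\ne\cP_E/\cP_E^2$. Let $V_1^\perp\subset\cP_E^{-1}/\cO_E$ be the annihilator of $V_1$ for the pairing $\psi_E(xy)$. It has at least $q_K$ elements. For $x\in V_1^\perp$, let $\delta_x$ be the character of $E^\times$ that is trivial on $\cC\cap E$ and satisfies $\delta_x(1+y)=\psi_E(xy)$ for $y\in\cP_E$. It is represented by $x$, and it is trivial on $K^\times(1+\fa)$.

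Let $Q$ be attached to $\tau$, with $\dim\tau\le M$, and let $l$ be as in Lemma~\ref{Contain}. That lemma gives $\delta_x(Q(\beta))=\psi_E(x(u-1))^l$ and $v(S_{-1}(T)-l/b)>\rho$, with $T$ as in \eqref{Ratio}. Apply Proposition~\ref{Twist} with $D=\rho$. Since $h\ge2$, the terms with $k\ge2$ lie in $\cP_E$. So the ratio \eqref{Ratio} equals
\[
\psi_E\Big(x(u-1)+\frac{x^2}{2b}\Big)^{-l}.
\]
The condition $\psi_E(x(u-1)+x^2/2b)=1$ is one polynomial equation over $\mathbb F_p$ on $V_1^\perp$, with no constant term. Its degree is at most $1$ if $h\ge3$, and at most $2$ if $h=2$. By the Chevalley--Warning theorem, it has a non-zero solution. Now use \eqref{Distinct}.
\end{proof}

When $h=1$, a perturbation of level one changes the leading term $b$ itself, and so may change the field $E$.

\begin{proposition}\label{LowerOne}
Suppose that $m_\pi>1$, that $\pi$ is saturated, and that $h=1$. If $f\le2$ or $q_K>q_0$, then $M_\pi\ge d\,m_\pi$.
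\end{proposition}

\begin{proof}
Here $b=b_0$, $b^e=\zeta/\varpi_K$, and $f\ge2$. Put $M=d\,m_\pi-1$, so that $m=e-2$ if $f=2$ and $m=e-1$ if $f\ge3$. Let $K_f=K[\zeta]$. Choose a root of unity $\tilde\zeta\in\cC\cap K_f$, not conjugate to $\zeta$ over $K$, which has the same norm as $\zeta$ and whose reduction generates $k_E^\times/k_K^\times$. If $f=2$, take $\tilde\zeta=-\zeta$. If $f\ge3$, use Lemma~\ref{Sieve}, so that the reductions also have the same trace. Let $\tilde b^e=\tilde\zeta/\varpi_K$ and $\tilde E=K[\tilde b]$.

Put $N_0=(q_K^f-1)/(q_K-1)$. Modulo $\cC\cap K$, the elements $b$ and $\tilde b$ have order $eN_0$ and generate $\cC\cap E$ and $\cC\cap\tilde E$ respectively. Also $b^{eN_0}=\tilde b^{eN_0}$. So there is a character $\tilde\xi_0$ of $\tilde E^\times$, represented by $\tilde b$, which agrees with $\xi_0$ on $\cC\cap K$ and satisfies $\tilde\xi_0(\tilde b)=\xi_0(b)$. Both characters are trivial on $U_K^1$. Put $\tilde\sigma_0=\Ind_{\tilde E/K}\tilde\xi_0$.

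The quotient $\tilde\zeta/\zeta$ has norm $1$, so it is a square in $K_f$. Hence the discriminants of $E/K_f$ and $\tilde E/K_f$ agree modulo squares, and $\varkappa_{E/K}=\varkappa_{\tilde E/K}$. Next, $\Ind_{E/K}1$ and $\Ind_{\tilde E/K}1$ are tamely ramified, with the same unramified part and the same restriction to inertia. By \eqref{TameGauss}, they have the same gamma factor, so $\lambda_{E/K}=\lambda_{\tilde E/K}$. Finally, $b$ and $\tilde b$ have trace zero. Using \eqref{Tate}, we obtain
\begin{equation}\label{Match}
\det\tilde\sigma_0=\det\sigma_0,\qquad\gamma(\tilde\sigma_0)=\gamma(\sigma_0),\qquad N_{\tilde E/K}\tilde b=N_{E/K}b.
\end{equation}

Let $\dim\tau\le M$. By Lemmas~\ref{Roots} and~\ref{Contain}, $\phi\otimes\tau_K^\vee=T_0\oplus T_1$, where the roots of $T_0$ have size $0$ and those of $T_1$ have size at least $1/m$. Proposition~\ref{Twist} gives
\[
\gamma(\sigma_0\otimes T_0)=\gamma(\sigma_0)^{\dim T_0}\det T_0(N_{E/K}b)^{-1},
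\]
and likewise for $\tilde\sigma_0$. The two values agree by \eqref{Match}.

The proposition also applies to $\sigma_0\otimes T_1$ and $\tilde\sigma_0\otimes T_1$, with $D=1/m$. The power sums lie in $K$, so the $k$th term can contribute only if $k/m\le i\le(k+1)/e$ for some integer $i\ge1$. This forces $i(e-m)\le1$, and so $k=m=e-1$. In that case $f\ge3$, and the equality of traces gives $S_e(\sigma_0)\equiv S_e(\tilde\sigma_0)\pmod{\cO_K}$, while $S_{1-e}(T_1)\in\cP_K$. Hence $\gamma(\sigma_0\otimes T_1)=\gamma(\tilde\sigma_0\otimes T_1)$ in all cases.

Thus $\Ind_{K/F}(\phi\otimes\tilde\sigma_0)$ is $M$-equivalent to $\sigma$. It is induced from a character with parameter $\alpha+\tilde b$, and this expansion is not conjugate to $\beta$. By Lemma~\ref{Roots}(2), it is not isomorphic to $\sigma$.
\end{proof}

When $h>0$, the representations constructed in this subsection are induced from admissible pairs. So in that case our formulas remain valid if $\pi$ is compared only with supercuspidal representations.

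\subsection{Proofs of Theorems~\ref{Main1} and~\ref{Main2}}

\begin{proof}[Proof of Theorem~\ref{Main1}]
The upper bound is Proposition~\ref{UpperZero} if $h=0$. If $h>0$, it follows from Propositions~\ref{Structure} and~\ref{Upper}. If $m_\pi=1$, equality follows from Proposition~\ref{LowerLinear}. If $e>1$ and $\pi$ is not saturated, it follows from the same proposition with $M=de-1$ and $w=0$, by Lemma~\ref{Generate}(2). The remaining cases are Propositions~\ref{LowerTwo} and~\ref{LowerOne}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Let $1\le M<n$. If $H_M=E^\times$, then $M_\pi\le M$ by Propositions~\ref{Structure} and~\ref{Upper}. Otherwise $H_MU_E^4\ne E^\times$ by Proposition~\ref{Structure}, and Proposition~\ref{LowerLinear} with $w=3$ gives $M_\pi>M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Sharp}]
If $f\ge3$, then $d\,m_\pi\le n/3<\lfloor n/2\rfloor$. If $f=2$, then $d\,m_\pi=n/2$ unless $e>1$ and $\pi$ is saturated, in which case it is smaller. If $f=1$, then $dh^*=\lfloor de/2\rfloor$ exactly when $e=2$, or when $d=1$, $e$ is odd, and $h^*=(e-1)/2$. The last condition says that $h\equiv\pm2\pmod e$. Now apply Theorem~\ref{Main1}.
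\end{proof}

\end{document}
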